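\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Unimodularity of zeros]{A short proof of the unimodularity theorems of Lal\'in and Smyth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lal\'in and Smyth gave a criterion for a self-inversive polynomial to have
only unimodular zeros, and used it to settle a conjecture of Lal\'in and Rogers
about the polynomials $P_k$ in Ramanujan's formula for $\zeta(2k-1)$. We obtain
both results from one application of the intermediate value theorem. The
argument allows a continuous function in place of the auxiliary polynomial of
the criterion, and Ramanujan's formula supplies such a function exactly. All
$k\geq2$ are thus treated at once, with no coefficient estimates and no
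numerical computation. We also find that the zeros of $P_k$ are simple.
\end{abstract}

\subjclass[2020]{Primary 26C10; Secondary 11B68, 30C15}

\keywords{self-inversive polynomials, unit circle, Ramanujan polynomials, Lambert series}

\maketitle

\section{Introduction}

For a complex polynomial $h$ of degree $n$, write
$h^*(z)=z^n\overline{h}(1/z)$. A polynomial $P$ is called
\emph{self-inversive} if $P=\varepsilon P^*$ with $|\varepsilon|=1$.
Extending a theorem of Cohn \cite{C}, the main theorem of Lal\'in and Smyth
\cite[Theorem 1]{LS} identifies the polynomials of degree $d$ whose zeros all
lie on the unit circle. They are the polynomials
\begin{equation}\label{E-rep}
P(z)=z^{d-n}h(z)+\lambda h^*(z),\qquad n=\deg h<d,\quad |\lambda|=1,
\end{equation}
in which $h$ does not vanish for $|z|>1$. As they point out in \cite{LS2}, the
criterion had been found before; see for instance Chen \cite{Ch}.

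The principal use of the criterion in \cite{LS} concerns the family
\begin{equation}\label{E-Pk}
\begin{split}
P_k(z)={}&\frac{(2\pi)^{2k-1}}{(2k)!}\sum_{j=0}^k(-1)^jB_{2j}B_{2k-2j}\binom{2k}{2j}z^{2j}\\
&+\zeta(2k-1)\bigl(z^{2k-1}+(-1)^kz\bigr),
\end{split}
\end{equation}
where $B_m$ is the $m$th Bernoulli number. Lal\'in and Rogers \cite{LR}
conjectured that every zero of $P_k$ has modulus $1$, and this is proved in
\cite[Theorem 8]{LS}. That proof approximates a multiple of $(1+z^2)P_k(z)$ by
a polynomial \eqref{E-rep} with an explicit $h$ of degree $8$. It needs a
perturbation lemma, a seven-part lemma on zeta values, and a numerical study of
the zeros and minimum modulus of $h$. It works for $k\geq11$, and smaller $k$
are covered by computations from \cite{LR}. The later accounts \cite{BS,DR,P}
quote the result from \cite{LS}, and we know of no other proof.

Our observation is that no approximation is needed. If the criterion is proved
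by following an argument around the circle, then $h^*$ need not be a
polynomial. Once this is allowed, Ramanujan's formula for $\zeta(2k-1)$ is
already a representation of the required kind. The only estimate left is that
the first term of a Lambert series outweighs the others, and this follows from
$|\sin t|\leq|t|\leq|\sinh t|$.

The tools are old. Zeros on a circle are counted by the intermediate value
theorem in \cite{RSD} for Eisenstein series, and in \cite{MSW,LR} for relatives
of $P_k$. Period polynomials of cusp forms are compared with elementary
transcendental functions in \cite{CFI}. Closest to our approach is a remark in
the introduction of \cite{LR}, where for $k=2$ the series in Ramanujan's formula
are cut off after one term in order to approximate $\zeta(3)$. What appears to
be new is the dominance of that term on the entire circle, up to and including
the singular points $\pm i$, and the resulting proof for $P_k$. For the
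polynomial criterion taken alone, our proof avoids the use of Rouch\'e's theorem
and the two limiting arguments in \cite{LS}, but we do not claim that it is
shorter than the classical proof recalled in Remark \ref{R-classical}.

Section \ref{S-2} contains the criterion, in both directions, and Section
\ref{S-3} treats $P_k$. Section \ref{S-4} is a supplement dealing with the two
other families studied in \cite{LS}.

\section{Results}\label{S-2}

We say that a function $g$ on the unit circle \emph{has a continuous argument}
if $g=|g|e^{i\theta}$ for some continuous real function $\theta$ on the circle.
This property is preserved by products. It holds for continuous functions with
positive real part. It also holds for functions that are holomorphic and
zero-free in a larger disk, since these have logarithms.

\begin{thm}\label{T-arg}
Let $P$ be a polynomial of degree $d$, and let $|\lambda|=1$. Suppose that
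\[
P(z)=z^d\,\overline{g(z)}+\lambda g(z)\qquad(|z|=1),
\]
where $g$ has a continuous argument. Then the zeros of $P$ are simple and lie
on the unit circle.
\end{thm}

\begin{proof}
Put $\psi(t)=td-2\theta(e^{it})$, so that
$P(e^{it})=g(e^{it})\bigl(e^{i\psi(t)}+\lambda\bigr)$. Since $\psi$ is
continuous and $\psi(2\pi)=\psi(0)+2\pi d$, the equation
$e^{i\psi(t)}=-\lambda$ has at least $d$ solutions in $[0,2\pi)$.
\end{proof}

The main theorem of \cite{LS} is the following.

\begin{thm}[\cite{Ch,LS}]\label{T-LS}
Suppose that $h\neq0$ has degree $n<d$ and no zeros in $|z|>1$, and that
$|\lambda|=1$. Then the polynomial $P$ in \eqref{E-rep} is self-inversive, and
its zeros lie on the unit circle.

In the other direction, every self-inversive polynomial $P$ of degree $d\geq1$
whose zeros lie on the unit circle arises in this way, with $h=P'/d$.
\end{thm}

\begin{proof}
Clearly $P$ has degree $d$ and $P=\lambda P^*$. Write
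\[
h(z)=c\prod_j(z-a_j),\qquad h^*(z)=\overline c\prod_j(1-\overline{a_j}z).
\]
If $|a_j|=1$, then $1-\overline{a_j}z=-\overline{a_j}(z-a_j)$, and dividing
\eqref{E-rep} by $z-a_j$ leaves an expression of the same form. So we may assume
that every $|a_j|<1$. On the unit circle each $1-\overline{a_j}z$ then has
positive real part, and $z^{d-n}h(z)=z^d\,\overline{h^*(z)}$. Hence Theorem
\ref{T-arg} applies with $g=h^*$.

For the converse, let $P(z)=\sum_jA_jz^j$ with
$A_j=\varepsilon\overline{A_{d-j}}$, and put $h=P'/d$. The coefficients of $z^j$
in $zh$ and in $\varepsilon h^*$ are $\frac jdA_j$ and $\frac{d-j}{d}A_j$, so
$P=zh+\varepsilon h^*$. Let $\alpha_1,\dots,\alpha_d$ be the zeros of $P$. For
$|z|>1$, each term of
\[
\frac{zP'(z)}{P(z)}=\sum_{j=1}^d\frac1{1-\alpha_j/z}
\]
has positive real part, and so $h(z)\neq0$.
\end{proof}

\begin{rem}\label{R-classical}
The last step is the usual Gauss--Lucas argument, specialised to a disk. The
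first half of Theorem \ref{T-LS} also has a well-known proof from the identity
\[
|z-a|^2-|1-\overline az|^2=(|z|^2-1)(1-|a|^2),
\]
which shows that the two terms in \eqref{E-rep} have different moduli when
$|z|\neq1$. That proof requires a factorisation of $h$, whereas Theorem
\ref{T-arg} uses only values on the circle. This is what we exploit next.
\end{rem}

\section{Application to the polynomials $P_k$}\label{S-3}

For $k=1$ the second line of \eqref{E-Pk} contains the factor $z-z$ and is read
as $0$, so that $P_1(z)=\frac\pi6(1-z^2)$.

\begin{thm}\label{T-Pk}
For every $k\geq1$, the zeros of $P_k$ are simple and lie on the unit circle.
\end{thm}

From now on let $k\geq2$. Euler's formula for $\zeta(2j)$, including
$\zeta(0)=-\frac12$, turns \eqref{E-Pk} into
\begin{equation}\label{E-zeta}
P_k(z)=\frac2\pi\sum_{j=0}^k(-1)^{k-j}\zeta(2j)\zeta(2k-2j)z^{2j}
+\zeta(2k-1)\bigl(z^{2k-1}+(-1)^kz\bigr).
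\end{equation}
In particular $P_k$ has degree $2k$. Put
\[
L(z)=\sum_{n=1}^\infty\frac{n^{1-2k}}{e^{2\pi nz}-1}\qquad(\Re z\neq0).
\]
The first of our two lemmas is Ramanujan's formula \cite[p.~276]{B}; see
\cite{BS} for its history. We include a proof, by the classical method of
partial fractions, to show that nothing deep is involved.

\begin{lem}[Ramanujan]\label{L-Ram}
For $\Re z\neq0$ we have
\begin{equation}\label{E-Ram}
-P_k(z)=2z^{2k-1}L(1/z)+(-1)^k\,2zL(z).
\end{equation}
\end{lem}

\begin{proof}
The partial fraction expansion of $\coth\pi w$ reads
\[
\frac1{e^{2\pi w}-1}=\frac1{2\pi w}-\frac12+\frac1\pi\sum_{m\geq1}\frac{w}{m^2+w^2}.
\]
Take $w=nz$ and $w=n/z$, and in the second case exchange the names of $m$ and
$n$. This gives
\begin{align*}
2zL(z)&=\frac{\zeta(2k)}{\pi}-\zeta(2k-1)z
 +\frac2\pi\sum_{m,n\geq1}\frac{z^2n^{2-2k}}{m^2+n^2z^2},\\
2z^{2k-1}L(1/z)&=\frac{\zeta(2k)}{\pi}z^{2k}-\zeta(2k-1)z^{2k-1}
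 +\frac2\pi\sum_{m,n\geq1}\frac{z^{2k}m^{2-2k}}{m^2+n^2z^2}.
\end{align*}
The double sums converge absolutely, since $z^2\notin(-\infty,0]$ and so
$|m^2+n^2z^2|\geq c_z(m^2+n^2)$ for some $c_z>0$. Now add $(-1)^k$ times the
first line to the second, and use the finite geometric sum
\[
\frac{z^{2k}m^{2-2k}+(-1)^kz^2n^{2-2k}}{m^2+n^2z^2}
=-\sum_{j=1}^{k-1}\Bigl(\frac{z^2}{m^2}\Bigr)^{j}\Bigl(\frac{-1}{n^2}\Bigr)^{k-j}.
\]
The double sums yield the negatives of the terms $1\leq j\leq k-1$ of
\eqref{E-zeta}, and the other four terms yield the negatives of the rest.
\end{proof}

\begin{lem}\label{L-bound}
For each $n\geq1$, the function
\[
r_n(z)=\frac{e^{2\pi z}-1}{e^{2\pi nz}-1}
\]
is continuous on the unit circle and satisfies $|r_n(z)|\leq\sqrt2$ there.
\end{lem}

\begin{proof}
On the circle the denominator vanishes only at $\pm i$, where the singularities
are removable, with value $1/n$. At any other point $z=x+iy$ of the circle we
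have $x\neq0$ and $|x|+|y|\geq1$, so
\begin{equation}\label{E-sin}
|\sin\pi y|\leq\pi(1-|y|)\leq\pi|x|\leq|\sinh\pi x|.
\end{equation}
Hence
\[
|e^{2\pi z}-1|^2=4e^{2\pi x}(\sinh^2\pi x+\sin^2\pi y)
\leq8e^{2\pi x}\sinh^2\pi x=2(e^{2\pi x}-1)^2,
\]
while $|e^{2\pi nz}-1|\geq|e^{2\pi nx}-1|\geq|e^{2\pi x}-1|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Pk}]
On the unit circle define
\[
g(z)=\frac{2z(1+z^2)}{e^{2\pi z}-1}\cdot\Bigl(1+\sum_{n\geq2}n^{1-2k}r_n(z)\Bigr).
\]
The first factor is holomorphic and zero-free in $|z|<2$, because the zeros
$0,\pm i$ of its numerator and denominator cancel. By Lemma \ref{L-bound} the
series converges uniformly, and its modulus is at most
\[
\sqrt2\sum_{n\geq2}n^{-3}<\sqrt2\int_1^\infty t^{-3}\,dt<1.
\]
So the second factor is continuous with positive real part. Therefore $g$ has a
continuous argument.

For $z\neq\pm i$ we have $g(z)=2z(1+z^2)L(z)$ and $\overline{g(z)}=g(1/z)$.
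Multiplying \eqref{E-Ram} by $1+z^2$ thus gives
\[
-(1+z^2)P_k(z)=z^{2k+2}\,\overline{g(z)}+(-1)^kg(z),
\]
and by continuity this holds at $\pm i$ too. Now apply Theorem \ref{T-arg} with
$d=2k+2$.
\end{proof}

\section{Applications to other polynomials}\label{S-4}

Let $k\geq2$ and $s=2k-1$. The polynomials $Q_k$ and $W_k$ of \cite{LR} are
\[
cP_k(z)-2^{2k}P_k(z/2)-P_k(2z),
\]
with $c=2^{s+1}+1$ and $c=2^s+2$ respectively. Lal\'in and Rogers showed that
their nonzero zeros are simple and unimodular, and we can recover this quickly.
By Lemma \ref{L-Ram}, each of them satisfies \eqref{E-Ram} with $L$ replaced by
\[
L_c(z)=cL(z)-2^sL(z/2)-2L(2z).
\]
In the estimates below, $z=x+iy$ lies on the unit circle.

\subsection{The polynomial $Q_k$}
Here $L_c(z)=M(2z)-2^sM(z)$, where
\[
M(z)=L(z/2)-2L(z)=\sum_{n\geq1}\frac{n^{-s}}{e^{\pi nz}+1}.
\]
Consequently the polynomial $(1+z^2)Q_k(z)/z$, of degree $2k$, equals
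$z^{2k}\overline g+(-1)^kg$ on the circle, with
\[
g(z)=\frac{2^{s+1}(1+z^2)}{e^{\pi z}+1}\sum_{n\text{ odd}}n^{-s}\,\frac{e^{\pi z}+1}{e^{\pi nz}+1}.
\]
As in \eqref{E-sin}, we have $|\cos\frac{\pi y}2|\leq|\sinh\frac{\pi x}2|$, so
\[
|e^{\pi z}+1|^2=4e^{\pi x}\bigl(\sinh^2\tfrac{\pi x}2+\cos^2\tfrac{\pi y}2\bigr)
\leq2(e^{\pi x}-1)^2\leq2|e^{\pi nz}+1|^2.
\]
The quotients in the sum have removable singularities at $\pm i$, and the
factor in front is holomorphic and zero-free in $|z|<2$. As before, $g$ has a
continuous argument and Theorem \ref{T-arg} applies.

\subsection{The polynomial $W_k$}
Here $L_c(z)=2N(2z)-2^sN(z)$, where
\[
N(z)=L(z/2)-L(z)=\sum_{n\geq1}\frac{n^{-s}}{2\sinh\pi nz}.
\]
Consequently $(1+z^2)W_k(z)$, of degree $2k+2$, equals
$z^{2k+2}\overline g+(-1)^kg$ on the circle, with
\[
g(z)=\frac{2^sz(1+z^2)}{\sinh\pi z}\sum_{n\geq1}(-1)^{n-1}n^{-s}\,\frac{\sinh\pi z}{\sinh\pi nz}.
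\]
By \eqref{E-sin}, $|\sinh\pi z|\leq\sqrt2\,|\sinh\pi x|\leq\sqrt2\,|\sinh\pi nz|$.
Again the singularities at $\pm i$ are removable and the factor in front is
holomorphic and zero-free in $|z|<2$, so Theorem \ref{T-arg} applies.

\end{document}
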